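\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\restatedname}{}
\newtheorem*{restatedinner}{\restatedname}
\newenvironment{restated}[2]{\renewcommand{\restatedname}{#1~\ref{#2}}\begin{restatedinner}}{\end{restatedinner}}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\inte}{int}

\title{Rho invariants and link signatures without non-additivity}
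\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Toffoli derived a cut-and-paste formula for the Atiyah-Patodi-Singer rho invariant from Wall's non-additivity theorem, and used it to relate rho invariants to multivariable signatures of links. We give simpler proofs of these results in their full generality, with no appeal to non-additivity. The cut-and-paste formula is read off from a single crossing of two tripods in a disk. The results on links need neither that formula nor the Maslov index: they follow from one statement about closed surfaces with vanishing intersection numbers in a $4$-manifold. In particular, the formulas for integral and for rational surgery become two cases of the same computation.
\end{abstract}
\maketitle

\section{Introduction}
Atiyah, Patodi and Singer \cite{aps} attach a real number $\rho_\alpha(N)$ to every closed, oriented, odd-dimensional manifold $N$ carrying a unitary representation $\alpha$ of rank $n$. It is defined by spectral means, and topologists reach it through the identity
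\begin{equation}\label{eqaps}
\rho_\alpha(\partial M)=n\,\sigma(M)-\sigma_\alpha(M),
\end{equation}
which compares the ordinary and the twisted signature of a compact manifold $M$ on which $\alpha$ is defined. In knot theory, this identity is behind the surgery formulas of Casson and Gordon \cite[Lemma~3.1]{cg} and of Cimasoni and Florens \cite[Theorem~6.7]{cf}, which treat representations with finite image.

Toffoli \cite{toffoli} obtained surgery formulas without the finiteness assumption. His article has four main results, each deduced from the preceding ones, and we prove all four. The first holds in every odd dimension. In its statement, $\tau$ is the Maslov triple index and $V^\alpha_X$ is the kernel of $H_{k-1}(\partial X;\alpha)\to H_{k-1}(X;\alpha)$. The superscript is dropped for constant coefficients $\C$.

\begin{restated}{Theorem}{thmcut}
Let $X_0,X_1,X_2$ be compact, oriented $(2k-1)$-manifolds with $\Sigma=\partial X_1=-\partial X_0=-\partial X_2$. For every rank $n$ unitary representation $\alpha$ on $X_1\cup_\Sigma X_2$ and every extension of it over $X_0$,
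\begin{multline*}
\rho_\alpha(X_1\cup_\Sigma X_2)-\rho_\alpha(X_1\cup_\Sigma X_0)-\rho_\alpha(-X_0\cup_\Sigma X_2)\\
=\tau(V^\alpha_{X_0},V^\alpha_{X_1},V^\alpha_{X_2})-n\,\tau(V_{X_0},V_{X_1},V_{X_2}).
\end{multline*}
\end{restated}

For the other three results, let $L=K_1\cup\dots\cup K_m$ be an $n$-colored link in $S^3$. We write $c(i)$ for the color of $K_i$ and $L_s$ for the sublink of color $s$. Fix $\omega\in\T^n_*=(S^1\sm\{1\})^n$, and let $\alpha$ be the character of the exterior $X_L$ that takes the value $\omega_{c(i)}$ on the meridian of $K_i$. The Cimasoni-Florens signature $\sigma_L(\omega)$ is then, up to sign, a rho invariant of a closed manifold $Y_L$, the union of $X_L$ with a plumbing determined by the linking numbers (Construction~\ref{conyl}). This manifold has since been used to extend $\sigma_L$ to the whole torus \cite{cmp}.

\begin{restated}{Theorem}{thmyl}
The character $\alpha$ extends over $Y_L$, and every extension satisfies $\rho_\alpha(Y_L)=-\sigma_L(\omega)$.
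\end{restated}

For $r\in\Q^m$, let $S_L(r)$ be the result of Dehn surgery on $L$ with coefficients $r$, and let $\Lambda_r$ be the linking matrix with diagonal $r$. We denote by $h_s(r)$ the sum of the entries $(\Lambda_r)_{ij}$ with $c(i)=c(j)=s$. The framing $r$ is \emph{compatible} if $\alpha$ extends over $S_L(r)$. As in \cite{toffoli}, the link is \emph{color-to-color algebraically split} if $\lk(L_s,L_t)=0$ whenever $s\ne t$, and \emph{component-to-color algebraically split} if $\lk(K_i,L_t)=0$ whenever $c(i)\neq t$.

\begin{restated}{Theorem}{thmint}
Suppose that $L$ is color-to-color algebraically split, and write $\omega_s=e^{2\pi i\theta_s}$ with $0<\theta_s<1$. For every compatible $r\in\Z^m$,
\[\rho_\alpha(S_L(r))=-\sigma_L(\omega)+\sign\Lambda_r-2\sum_{s=1}^n h_s(r)\,\theta_s(1-\theta_s).\]
\end{restated}

\begin{restated}{Theorem}{thmrat}
Suppose that $L$ is component-to-color algebraically split, with Seifert framing $f$. For every compatible $r\in\Q^m$, with $r_i-f_i=p_i/q_i$ in lowest terms,
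\[\rho_\alpha(S_L(r))=-\sigma_L(\omega)+\sign\Lambda_r-\sum_{i=1}^m\bigl(\rho(L(p_i,q_i),\omega_{c(i)})+\sgn(p_i/q_i)\bigr).\]
\end{restated}

These are Theorem~3.9, Proposition~4.18 and Theorems~4.24 and~4.31 of \cite{toffoli}. There, the first is obtained from the twisted version of Wall's non-additivity theorem \cite{wall}; as Toffoli explains, it can also be reached through analytic gluing formulas for eta invariants \cite{bunke,kl}. The second combines the first with the homology of plumbed manifolds and a vanishing theorem for balanced plumbings \cite[Proposition~4.10]{cnt}. Each of the two surgery formulas then takes a further cut-and-paste, the cocycle identity for $\tau$, and the evaluation of three Maslov indices.

We dispense with this chain. The three theorems on links come from the following statement, which is proved by tubing the surfaces apart and applying \eqref{eqaps}.

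\begin{restated}{Proposition}{propkey}
Let $G=G_1\cup\dots\cup G_n$ be a union of closed, connected, oriented, embedded surfaces in general position in the interior of a compact, oriented $4$-manifold $W$. Suppose that $G_s\cdot G_t=0$ for all $s,t$, including $s=t$. If $\alpha$ is a character of $W\sm G$ that is non-trivial on the meridian of each $G_s$, then
\[\rho_\alpha(\partial W)=\sigma(W)-\sigma_\alpha(W\sm G).\]
\end{restated}

One choice of $W$ has boundary $Y_L$ and zero intersection form. A second has $S_L(r)$ and the lens spaces as its boundary, and its rational intersection form is the sum of $\Lambda_r$ and a diagonal form. It gives both surgery formulas at once (Proposition~\ref{propsurgery}). Besides standard algebraic topology, the results we quote are \eqref{eqaps}, Novikov additivity of the ordinary signature, the $4$-dimensional description of $\sigma_L$, and the classical formula for the rho invariant of $L(h,1)$. The original proofs need each of these, or something stronger.

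The closest earlier argument is due to Davis \cite[Section~2]{davis}. For $0$-surgery on a link with vanishing linking numbers and a character of finite order, he caps off disjoint surfaces in the trace of the surgery and removes them, an idea that goes back to \cite{cg}. The systematic use of acyclic circle factors is due to Viro \cite{viro}. What we add is the observation that the standard tubing operation takes place in an acyclic region, together with the two choices of $W$.

For Theorem~\ref{thmcut} we keep Toffoli's cobordism, but we write down its intersection form instead of applying Wall's theorem to it. Here the ingredients are known. The cobordism is the \emph{trinity} of Ghys and Ranicki \cite[Section~2]{gr}, who record that its untwisted intersection form is Wall's form. Displacing cycles until they meet in a copy of $\Sigma$ is one step of Wall's own proof, and it is also used for trisections and multisections \cite{fksz,fm,ms}. The point is that this step alone suffices, and that it works with any unitary coefficients.

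\begin{remark*}
We work in the smooth category and round corners without comment. Boundaries are oriented by putting the outward normal first.
\end{remark*}

\subsubsection*{Outline of the paper}
Section~\ref{secbasics} fixes conventions and evaluates two rho invariants. Section~\ref{seccut} proves Theorem~\ref{thmcut}. Section~\ref{seclinks}, which does not depend on Section~\ref{seccut}, proves the results on links.

\section{Signatures and the rho invariant}\label{secbasics}
Section~\ref{ssforms} concerns twisted signatures, and Section~\ref{ssrho} states what we use about the rho invariant. Section~\ref{ssexamples} treats products and lens spaces.

\subsection{Intersection forms with unitary coefficients}\label{ssforms}
We regard a unitary representation $\alpha$ on a possibly disconnected space $X$ as a flat Hermitian bundle, and write $H_*(X;\alpha)$ for homology with coefficients in it. A \emph{character} is a representation of rank one. It is determined by a homomorphism $H_1(X;\Z)\to U(1)$.

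In an oriented manifold of even dimension, the intersection number $x\cdot y$ of two transverse middle-dimensional cycles is the signed sum, over their common points, of the Hermitian products of their coefficients. We take it conjugate-linear in $x$. Put $\kappa=1$ if $k$ is even and $\kappa=i$ if $k$ is odd, so that
\begin{equation}\label{eqkappa}
(-1)^{k-1}\,\overline\kappa=-\kappa .
\end{equation}
If $M$ has dimension $2k$, then $\sigma_\alpha(M)$ is the signature of the Hermitian form $\overline\kappa\,(x\cdot y)$ on $H_k(M;\alpha)$. For odd $k$, this equals the signature of $i$ times the intersection form taken linear in its first variable, which is the normalization in \eqref{eqaps}. We also use $\sigma_\alpha$ for complements of surfaces in compact $4$-manifolds. These have the same intersection form as the corresponding compact exteriors.

A space is \emph{acyclic} if its homology with coefficients in $\alpha$ vanishes in all degrees.

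\begin{lemma}\label{lemacyclic}
Let $\alpha$ be a character.
\begin{enumerate}[(i)]
\item If $\alpha$ is non-trivial on the circles of a product $A\times S^1$, the product is acyclic. In particular, a torus or solid torus with a non-trivial character is acyclic.
\item Let an oriented $4$-manifold $U$ be the union of codimension-zero submanifolds $U'$ and $U''$. If $U''$ and $U'\cap U''$ are acyclic, then $\sigma_\alpha(U)=\sigma_\alpha(U')$.
\end{enumerate}
\end{lemma}
\begin{proof}
The chain complex of a circle with holonomy $z$ is $\C\xrightarrow{z-1}\C$, so (i) follows from the K\"unneth formula. In (ii), the Mayer-Vietoris sequence shows that the inclusion of $U'$ is an isomorphism on twisted homology, and inclusions preserve intersection numbers.
\end{proof}

\subsection{The signature theorem}\label{ssrho}
Let $N$ be a closed, oriented, odd-dimensional Riemannian manifold, and let $\eta_\alpha(N)$ be the eta invariant of its odd signature operator twisted by a unitary representation $\alpha$ of rank $n$. One sets $\rho_\alpha(N)=\eta_\alpha(N)-n\,\eta(N)$. This number is additive under disjoint union and changes sign with the orientation.

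\begin{theorem}[{\cite[Theorem~2.4]{aps}}]\label{thmaps}
The number $\rho_\alpha(N)$ does not depend on the metric. Equation \eqref{eqaps} holds for every compact, oriented, even-dimensional manifold $M$ with a unitary representation $\alpha$ of rank $n$.
\end{theorem}

\subsection{Products and lens spaces}\label{ssexamples}
In dimension three the odd signature operator has real coefficients, so complex conjugation shows that $\rho_{\overline\alpha}=\rho_\alpha$. This gives a quick proof of the following known fact \cite[Lemma~4.2]{cnt}.

\begin{lemma}\label{lemproduct}
If $G$ is a closed, connected, oriented surface, then $\rho_\alpha(G\times S^1)=0$ for every character $\alpha$.
\end{lemma}
\begin{proof}
The product of a hyperelliptic involution of $G$ (the identity, if $G=S^2$) with a reflection of $S^1$ reverses the orientation and acts as $-1$ on first homology. Hence $\rho_\alpha=-\rho_{\overline\alpha}=-\rho_\alpha$.
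\end{proof}

The lens space $L(p,q)$ is the result of $(-p/q)$-surgery on the unknot. For $z\in U(1)$ with $z^p=1$, we write $\rho(L(p,q),z)$ for the rho invariant of the character that sends the meridian of the unknot to $z$. These conventions agree with those of \cite{toffoli}.

\begin{lemma}\label{lemlens}
Let $h\in\Z$ and $z=e^{2\pi i\theta}$, with $0<\theta<1$ and $z^h=1$. Then
\[\rho(L(h,1),z)+\sgn h=2h\,\theta(1-\theta).\]
\end{lemma}
\begin{proof}
The case $h=0$ is Lemma~\ref{lemproduct}, and both sides are odd in $h$. So let $h>0$ and $\theta=a/h$. The formula of \cite[Proposition~2.12]{aps} reads in this case
\[h\,\rho(L(h,1),z)=\sum_{j=1}^{h-1}\cot^2(\pi j/h)\,(1-z^j).\]
Take real parts, using $\cot^2=\sin^{-2}-1$ and $\operatorname{Re}(1-z^j)=2\sin^2(\pi ja/h)$. With $\zeta=e^{2\pi i/h}$, the sum becomes
\[2\sum_{j=1}^{h-1}\bigl|1+\zeta^j+\dots+\zeta^{(a-1)j}\bigr|^2-h=2(ha-a^2)-h,\]
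by Parseval's identity on $\Z/h$.
\end{proof}

\section{Cutting and pasting}\label{seccut}
We recall the definition of the correction term in Section~\ref{ssmaslov}, and prove the formula in Section~\ref{sstripods}.

\subsection{The Maslov triple index}\label{ssmaslov}
Let $\Sigma$ be a closed, oriented $(2k-2)$-manifold with a unitary representation $\alpha$. The form $\Omega(a,b)=\kappa\,(a\cdot b)$ on $H_{k-1}(\Sigma;\alpha)$ is skew-Hermitian and non-degenerate. If $\partial X=\pm\Sigma$ and $\alpha$ extends over $X$, the subspace $V_X^\alpha$ is Lagrangian by Poincar\'e duality. For Lagrangians $V_0,V_1,V_2$, the index $\tau(V_0,V_1,V_2)$ is defined as the signature of the Hermitian form
\[\psi(a_0+a_1,\,b_0+b_1)=\Omega(a_0,b_1)\qquad(a_j,b_j\in V_j)\]
on $(V_0+V_1)\cap V_2$.

\subsection{Two tripods in a disk}\label{sstripods}

\begin{theorem}\label{thmcut}
Let $X_0,X_1,X_2$ be compact, oriented $(2k-1)$-manifolds with $\Sigma=\partial X_1=-\partial X_0=-\partial X_2$. For every rank $n$ unitary representation $\alpha$ on $X_1\cup_\Sigma X_2$ and every extension of it over $X_0$,
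\begin{multline*}
\rho_\alpha(X_1\cup_\Sigma X_2)-\rho_\alpha(X_1\cup_\Sigma X_0)-\rho_\alpha(-X_0\cup_\Sigma X_2)\\
=\tau(V^\alpha_{X_0},V^\alpha_{X_1},V^\alpha_{X_2})-n\,\tau(V_{X_0},V_{X_1},V_{X_2}).
\end{multline*}
\end{theorem}
\begin{proof}
Put $Z_0=-X_0$, $Z_1=X_1$ and $Z_2=-X_2$, so that $\partial Z_j=\Sigma$. Choose disjoint arcs $J_j\subset\partial D^2$ centered at the points $e_j=e^{2\pi ij/3}$, and form
\[M=(D^2\times\Sigma)\cup\bigsqcup_{j=0}^2 (J_j\times Z_j)\]
by gluing along the $J_j\times\Sigma$. The product orientations fit together. Collapsing $D^2$ and the arcs is a homotopy equivalence from $M$ to the union $B$ of $Z_0,Z_1,Z_2$ along $\Sigma$, and we pull $\alpha$ back along it. The gap between $J_j$ and $J_{j+1}$ contributes $Z_j\cup_\Sigma -Z_{j+1}$ to $\partial M$, with indices modulo $3$. Thus the left-hand side of the formula is $\rho_\alpha(\partial M)$. By Theorem~\ref{thmaps}, it is enough to prove
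\begin{equation}\label{eqtrinity}
\sigma_\alpha(M)=-\tau(V^\alpha_{X_0},V^\alpha_{X_1},V^\alpha_{X_2})
\end{equation}
for every unitary representation on $B$, the trivial one included.

Triangulate $B$ with the $Z_j$ as subcomplexes. Let $E$ be the space of triples $x=(x_0,x_1,x_2)$, where $x_j$ is a twisted $k$-chain in $Z_j$ and the boundaries $a_j=\partial x_j$ lie in $\Sigma$ and add up to zero. There are linear maps
\[\begin{aligned}
E&\to H_k(B;\alpha)\cong H_k(M;\alpha), & x&\mapsto[x_0+x_1+x_2],\\
E&\to (V^\alpha_{X_0}+V^\alpha_{X_1})\cap V^\alpha_{X_2}, & x&\mapsto[a_0]+[a_1].
\end{aligned}\]
The first is onto because the $Z_j$ cover $B$ and overlap only in $\Sigma$. The second is onto because, if $a_0$, $a_1$ and $-a_0-a_1$ represent classes in the three kernels, they bound chains in $Z_0$, $Z_1$ and $Z_2$.

For $v\in D^2$ near $0$, let $\ell_j(v)$ be the segment that leaves $v$ in the direction $e_j$ and ends at a point $p_j(v)\in J_j$. The three segments form a tripod. The class of $x$ in $H_k(M;\alpha)$ is represented by the cycle
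\[x(v)=\sum_{j=0}^2\bigl(p_j(v)\times x_j-\ell_j(v)\times a_j\bigr).\]
Take $v=\delta(e_0-e_1)$ with $\delta>0$ small. The tripods centered at $0$ and at $v$ have just one point in common, namely $\delta e_0$, where $\ell_0(0)$ crosses $\ell_1(v)$ positively.
\begin{center}
\begin{tikzpicture}
\draw (0,0) circle (1.6);
\begin{scope}
\clip (0,0) circle (1.6);
\foreach \a in {0,120,240}{
  \draw[thick] (0,0) -- ++(\a:3);
  \draw[thick,dashed] (0.45,-0.26) -- ++(\a:3);}
\end{scope}
\draw[line width=2pt] (-27:1.6) arc (-27:27:1.6);
\draw[line width=2pt] (93:1.6) arc (93:147:1.6);
\draw[line width=2pt] (213:1.6) arc (213:267:1.6);
\node at (0:1.95) {$J_0$};
\node at (120:1.95) {$J_1$};
\node at (240:1.95) {$J_2$};
\fill (0.3,0) circle (2pt);
\node at (-0.22,0) {$\scriptstyle 0$};
\node at (0.58,-0.44) {$\scriptstyle v$};
\end{tikzpicture}
\end{center}
Let $y\in E$ be a second triple, with boundaries $b_j$. The cycles $x(0)$ and $y(v)$ can meet only in $\{\delta e_0\}\times\Sigma$, so
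\[x(0)\cdot y(v)=(\ell_0(0)\times a_0)\cdot(\ell_1(v)\times b_1)=(-1)^{k-1}\,a_0\cdot b_1 .\]
The sign comes from moving the segment $\ell_1(v)$ past the $(k-1)$-cycle $a_0$. By \eqref{eqkappa}, we get $\overline\kappa\,(x(0)\cdot y(v))=-\Omega(a_0,b_1)$. Hence the form defining $\sigma_\alpha(M)$ and the form $-\psi$ have the same pullback to $E$. Pulling back along a surjection preserves the signature, and \eqref{eqtrinity} follows.
\end{proof}

\section{Link signatures and closed surfaces}\label{seclinks}
After setting up notation in Section~\ref{sslinks}, we prove Proposition~\ref{propkey} in Section~\ref{sskey}. We apply it to $Y_L$ in Section~\ref{ssyl}, and to Dehn surgery in Section~\ref{sssurgery}.

\subsection{Colored links and framings}\label{sslinks}
Let $L$, $\omega$ and $\alpha$ be as in the introduction. We denote by $N_i$ a closed tubular neighborhood of $K_i$, by $N(L)$ the union of the $N_i$, and by $\mu_i,\lambda_i\subset\partial N_i$ the meridian and the $0$-framed longitude. In $H_1(X_L;\Z)$ we have $\lambda_i=\sum_{j\neq i}\lk(K_i,K_j)\mu_j$. Therefore every $g\in\Z^m$ satisfies
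\begin{equation}\label{eqlongitudes}
\prod_{c(i)=s}\alpha(\lambda_i+g_i\mu_i)=\omega_s^{h_s(g)}\prod_{t\ne s}\omega_t^{\lk(L_s,L_t)}
\end{equation}
for each color $s$. The framing $g$ is compatible exactly when $\alpha(\lambda_i+g_i\mu_i)=1$ for all $i$. Note that $h_s(g)$ is the linking number of $L_s$ with its push-off along $g$.

The \emph{colored Seifert framing} $f$ is given by $f_i=-\lk(K_i,L_{c(i)}\sm K_i)$. It has $h_s(f)=0$ for all $s$. For a component-to-color algebraically split link it is the ordinary Seifert framing, $f_i=-\lk(K_i,L\sm K_i)$.

Choose a connected Seifert surface for each $L_s$, and push it into $D^4$ to get a properly embedded surface $F_s$. We put these surfaces in general position and call their union $F$. The group $H_1(D^4\sm F;\Z)$ is free on the meridians of the $F_s$, so $\alpha$ extends over $D^4\sm F$. All we need to know about the multivariable signature is the equality
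\begin{equation}\label{eqsigma}
\sigma_L(\omega)=\sigma_\alpha(D^4\sm F),
\end{equation}
which holds for all $\omega\in\T^n_*$ by \cite[Proposition~3.5]{cnt} and serves as the definition in \cite{viro}.

\subsection{Surfaces with vanishing intersection numbers}\label{sskey}

\begin{proposition}\label{propkey}
Let $G=G_1\cup\dots\cup G_n$ be a union of closed, connected, oriented, embedded surfaces in general position in the interior of a compact, oriented $4$-manifold $W$. Suppose that $G_s\cdot G_t=0$ for all $s,t$, including $s=t$. If $\alpha$ is a character of $W\sm G$ that is non-trivial on the meridian of each $G_s$, then
\[\rho_\alpha(\partial W)=\sigma(W)-\sigma_\alpha(W\sm G).\]
\end{proposition}
\begin{proof}
We use induction on the number of double points. If there are none, the surfaces have disjoint neighborhoods $G_s\times D^2$. These have signature zero, so by Novikov additivity \cite[Proposition~7.1]{as}, removing them does not change $\sigma(W)$. The new boundary components $G_s\times S^1$ have rho invariant zero by Lemma~\ref{lemproduct}. The claim is thus Theorem~\ref{thmaps} for the exterior of $G$.

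Otherwise, two surfaces $G_s$ and $G_t$ meet in points $x,y$ of opposite signs. Choose a disk $D\subset G_t$ that has $x,y$ in its interior and contains no other double point. Thicken it to a ball $B=D\times D^2$ with
\[G\cap B=(D\times0)\cup(\{x,y\}\times D^2).\]
In polar coordinates, $B\sm G_t=C\times S^1$ with $C=D\times(0,1]$. Let $\gamma\subset C$ be an unknotted, properly embedded arc from $(x,1)$ to $(y,1)$, and replace the two disks $\{x,y\}\times D^2$ by the annulus $\gamma\times S^1$. As the signs are opposite, this turns $G_s$ into a connected, oriented surface in the same homology class. The new union $G'$ has two double points fewer than $G$.

The character $\alpha$ extends from $\partial B\sm G\simeq(D\sm\{x,y\})\times S^1$ to $B\sm G'=(C\sm\gamma)\times S^1$. Indeed, the inclusion is onto in first homology, with kernel generated by $\partial D$. This circle is the sum of two oppositely oriented meridians of $G_s$, so $\alpha(\partial D)=1$. We obtain a character of $W\sm G'$ that agrees with $\alpha$ outside $B$.

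Each of $B\sm G$, $B\sm G'$ and $\partial B\sm G$ is a product with the meridian circle of $G_t$, and hence is acyclic. Lemma~\ref{lemacyclic} gives
\[\sigma_\alpha(W\sm G)=\sigma_\alpha\bigl(W\sm(G\cup\inte B)\bigr)=\sigma_\alpha(W\sm G'),\]
and the induction hypothesis applies to $G'$.
\end{proof}

\subsection{The manifold $Y_L$}\label{ssyl}
We describe the manifold of \cite[Construction~4.17]{toffoli} in terms of a $4$-dimensional plumbing.

\begin{construction}\label{conyl}
Let $\Sigma_s$ be a sphere with one hole for each component of $L_s$. For each pair $s<t$, plumb $\Sigma_s\times D^2$ to $\Sigma_t\times D^2$ at $|\lk(L_s,L_t)|$ places, so that the cores $\Sigma_s$ and $\Sigma_t$ meet with sign $\varepsilon_{st}=\varepsilon_{ts}=\sgn\lk(L_s,L_t)$ each time. Call the result $Q$. Identify $\bigsqcup_s\partial\Sigma_s\times D^2$ with $N(L)$, preserving orientations, so that $\partial\Sigma_s$ becomes $L_s$ and the product framing becomes $f$.

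The rest of $\partial Q$ is a $3$-manifold $P$. It is the union of the products $\Sigma_s^\circ\times S^1$, where $\Sigma_s^\circ$ is $\Sigma_s$ without the plumbing disks, glued along tori by $(x,y)\mapsto(y^{\varepsilon_{st}},x^{\varepsilon_{st}})$. We set $Y_L=X_L\cup_\partial -P$.
\end{construction}

\begin{theorem}\label{thmyl}
The character $\alpha$ extends over $Y_L$, and every extension satisfies $\rho_\alpha(Y_L)=-\sigma_L(\omega)$.
\end{theorem}
\begin{proof}
On $\Sigma_s^\circ\times S^1$, assign the value $\omega_s$ to the circle factor, the value $\alpha(\lambda_i+f_i\mu_i)$ to the component of $\partial\Sigma_s$ belonging to $K_i$, and the value $\omega_t^{\varepsilon_{st}}$ to the boundary of each disk used for plumbing with $\Sigma_t$. Since $\Sigma_s^\circ$ is planar, these curves generate the first homology subject to one relation. By \eqref{eqlongitudes} with $g=f$, the values respect this relation. The resulting characters agree with each other and with $\alpha$ on the gluing tori, so an extension exists.

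Now take any extension. The manifold $W=D^4\cup_{N(L)}-Q$ has boundary $Y_L$ and contains the closed, connected surfaces $G_s=F_s\cup-\Sigma_s$. They satisfy
\[G_s\cdot G_s=h_s(f)=0,\qquad G_s\cdot G_t=\lk(L_s,L_t)-\lk(L_s,L_t)=0\quad(s\neq t).\]
They also generate $H_2(W;\Z)\cong H_2(Q,N(L);\Z)\cong H_2(\bigcup_s\Sigma_s,L;\Z)$, so $\sigma(W)=0$.

The pair $(Q\sm G,\,N(L)\sm L)$ deformation retracts to $(P,\partial P)$. Hence the characters on $Y_L$ and on $D^4\sm F$ combine to one on $W\sm G$. It takes the value $\omega_s\ne1$ on the circle factor of $\Sigma_s^\circ\times S^1$. So these pieces and their boundary tori are acyclic, and then so is $P$, by the Mayer-Vietoris sequence. Lemma~\ref{lemacyclic} and \eqref{eqsigma} give $\sigma_\alpha(W\sm G)=\sigma_L(\omega)$, and Proposition~\ref{propkey} finishes the proof.
\end{proof}

\subsection{Integral and rational surgery}\label{sssurgery}
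Both surgery formulas are cases of the next one.

\begin{proposition}\label{propsurgery}
Suppose that $L$ is color-to-color algebraically split, and that $g\in\Z^m$ is a compatible framing with $h_s(g)=0$ for all $s$. For every compatible $r\in\Q^m$, with $r_i-g_i=p_i/q_i$ in lowest terms,
\[\rho_\alpha(S_L(r))=-\sigma_L(\omega)+\sign\Lambda_r-\sum_{i=1}^m\bigl(\rho(L(p_i,q_i),\omega_{c(i)})+\sgn(p_i/q_i)\bigr).\]
\end{proposition}
\begin{proof}
For $u\in\Q$, let $Y_i(u)$ be the solid torus that replaces $N_i$ in $u$-surgery on $K_i$. Then $R_i(u)=N_i\cup_\partial-Y_i(u)$ is a rational homology sphere. In it, $\mu_i$ links $K_i$ once, and a non-zero multiple of $\lambda_i+u\mu_i$ bounds a disk that misses $K_i$. Hence
\begin{equation}\label{eqlinking}
\lk_{R_i(u)}(K_i,\lambda_i)=-u.
\end{equation}
As $g_i$ is an integer, $R_i(g_i)$ is a $3$-sphere, in which $K_i$ is an unknot with $0$-framed longitude $\lambda_i+g_i\mu_i$. Let $B_i$ be a $4$-ball with boundary $-R_i(g_i)$, and let $\Delta_i\subset B_i$ be the standard disk bounded by $K_i$. Define
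\[W=D^4\cup\bigsqcup_{i=1}^m\bigl([0,1]\times R_i(r_i)\bigr)\cup\bigsqcup_{i=1}^m B_i\]
by gluing $0\times N_i$ to $N_i\subset\partial D^4$ and $1\times N_i$ to $N_i\subset\partial B_i$. The annuli $[0,1]\times K_i$ and the disks $\Delta_i$ cap off each $F_s$ to a closed surface $G_s$. We have $G_s\cdot G_t=\lk(L_s,L_t)=0$ for $s\ne t$. The framing $g$ extends over the caps, so $G_s\cdot G_s=h_s(g)=0$. We now identify the three terms in Proposition~\ref{propkey}.

\emph{The twisted signature.} The pieces $[0,1]\times(R_i(r_i)\sm K_i)$ and $B_i\sm\Delta_i$ of $W\sm G$ deformation retract to the solid tori $Y_i(r_i)$ and $Y_i(g_i)$. They are attached along copies of $N_i\sm K_i\simeq\partial N_i$. Since $r$ and $g$ are compatible, $\alpha$ extends over them. Since $\alpha(\mu_i)\neq1$, all these tori and solid tori are acyclic. Thus $\sigma_\alpha(W\sm G)=\sigma_L(\omega)$ by Lemma~\ref{lemacyclic} and \eqref{eqsigma}.

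\emph{The boundary.} It consists of $S_L(r)$ and the manifolds $Y_i(g_i)\cup_\partial-Y_i(r_i)$. With its orientation reversed, the $i$-th of these is the result of $(r_i-g_i)$-surgery on the unknot $K_i\subset R_i(g_i)$. It is therefore $L(p_i,q_i)$, and
\[\rho_\alpha(\partial W)=\rho_\alpha(S_L(r))+\sum_{i=1}^m\rho(L(p_i,q_i),\omega_{c(i)}).\]

\emph{The ordinary signature.} Cut $W$ along the rational homology spheres $\frac12\times R_i(r_i)$ into pieces $W_0\supset D^4$ and $W_i\supset B_i$. By the Mayer-Vietoris sequence, $H_2(W_0;\Q)$ has a basis $A_1,\dots,A_m$, where $A_i$ is the difference of rational chains bounded by $K_i$ on the two sides of $0\times N_i$. A second representative of $A_i$ is built from $\lambda_i$ in the same way. On each side, the intersection number of two such chains is the linking number of their boundaries. So \eqref{eqlinking} gives
\[A_i\cdot A_j=\lk_{S^3}(K_i,\lambda_j)-\delta_{ij}\lk_{R_i(r_i)}(K_i,\lambda_i)=(\Lambda_r)_{ij}.\]
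Likewise, $H_2(W_i;\Q)$ is spanned by one class, whose square is
\[\lk_{R_i(r_i)}(K_i,\lambda_i)-\lk_{R_i(g_i)}(K_i,\lambda_i)=g_i-r_i .\]
Hence $\sigma(W)=\sign\Lambda_r-\sum_i\sgn(p_i/q_i)$, and Proposition~\ref{propkey} gives the formula.
\end{proof}

It remains to choose $g$.

\begin{theorem}\label{thmint}
Suppose that $L$ is color-to-color algebraically split, and write $\omega_s=e^{2\pi i\theta_s}$ with $0<\theta_s<1$. For every compatible $r\in\Z^m$,
\[\rho_\alpha(S_L(r))=-\sigma_L(\omega)+\sign\Lambda_r-2\sum_{s=1}^n h_s(r)\,\theta_s(1-\theta_s).\]
\end{theorem}
\begin{proof}
Equation \eqref{eqlongitudes} for the framing $r$ shows that $\omega_s^{h_s(r)}=1$. For each color $s$, subtract $h_s(r)$ from the framing of one component of $L_s$. The resulting framing $g$ is still compatible, and $h_s(g)=0$ for all $s$. Apply Proposition~\ref{propsurgery}. By Lemma~\ref{lemlens}, the chosen component of $L_s$ contributes $2h_s(r)\theta_s(1-\theta_s)$ to the sum, and the other components contribute zero.
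\end{proof}

\begin{theorem}\label{thmrat}
Suppose that $L$ is component-to-color algebraically split, with Seifert framing $f$. For every compatible $r\in\Q^m$, with $r_i-f_i=p_i/q_i$ in lowest terms,
\[\rho_\alpha(S_L(r))=-\sigma_L(\omega)+\sign\Lambda_r-\sum_{i=1}^m\bigl(\rho(L(p_i,q_i),\omega_{c(i)})+\sgn(p_i/q_i)\bigr).\]
\end{theorem}
\begin{proof}
We have $\alpha(\lambda_i+f_i\mu_i)=\prod_{t\ne c(i)}\omega_t^{\lk(K_i,L_t)}=1$, so $f$ is compatible. Apply Proposition~\ref{propsurgery} with $g=f$.
\end{proof}

\begin{remark}
For $r=f$ the sum in Theorem~\ref{thmrat} vanishes, which leaves $\rho_\alpha(S_L(f))=-\sigma_L(\omega)+\sign\Lambda_f$. This is \cite[Corollary~4.28]{toffoli}, whose one-color case is due to Nagel and Powell \cite[Section~5]{np}.
\end{remark}

\end{document}
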